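\documentclass[final,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Val}{Val}

\newtheoremstyle{theo}{}{}{\itshape}{\parindent}{\bf}{\ ---}{.5em}{}
\theoremstyle{theo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
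\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Exact tensor decomposition at the optimal order of rank]{Exact Tensor Decomposition by Minimal Extrapolation at the Optimal Order of Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many random rank-one tensors can be recovered from their sum by minimizing total variation, that is, by finding a decomposition that attains the nuclear norm. For tensors of order $d\geq3$ over $\R^n$ the answer is $\Theta(n^{d-1})$, the order allowed by a count of parameters. For $d=3$ this raises the known range from $n^{3/2}/\mathrm{polylog}(n)$ to $cn^2$.

The proof constructs a dual polynomial. It also covers symmetric tensors, so that a measure with $cn^{d-1}$ random atoms on the sphere is recovered from its moments of degree $d$. As a consequence, the nuclear norm recovers a random tensor with $r\leq cn^{d-1}$ components from $O(rn)$ Gaussian measurements.
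\end{abstract}
\maketitle

\section*{Introduction}
A discrete measure can often be recovered from finitely many moments by minimizing total variation. De Castro and Gamboa \cite{dCG12} call this program \textit{generalized minimal extrapolation}. They reduce its success to an interpolation problem: find a polynomial that equals the sign of the measure on the support and has modulus less than one elsewhere. For nonnegative measures on an interval they solve this problem with $2s+1$ moments for $s$ atoms, which is about one moment per unknown.

We apply their criterion to the decomposition of tensors. There the degree of the moments is fixed and the dimension grows. We show that a bounded number of moments per unknown is again enough.

\subsection*{Minimal extrapolation of a tensor}
Fix an integer $d\geq3$. We consider two models.
\begin{description}
\item[General tensors] Let $\Hs=(\R^n)^{\otimes d}$ and $X=(S^{n-1})^d$. For $x=(x^1,\dotsc,x^d)\in X$ put $x^\otimes=x^1\otimes\dotsb\otimes x^d$.
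\item[Symmetric tensors] Let $\Hs=\mathrm{Sym}^d(\R^n)$ and $X=S^{n-1}$. For $x\in X$ put $x^\otimes=x^{\otimes d}$.
\end{description}
In both cases $\A=\{\pm x^\otimes:x\in X\}$ is the set of unit rank-one tensors. Let $a_1,\dotsc,a_r$ be independent uniform points of $X$, fix signs $\varepsilon_1,\dotsc,\varepsilon_r$, and put $A_i=\varepsilon_ia_i^\otimes$. Given weights $\lambda_i\geq0$, the \textit{target measure} and the \textit{observation} are
\[\sigma=\sum_{i=1}^r\lambda_i\,\delta_{A_i}\qquad\text{and}\qquad T=\sum_{i=1}^r\lambda_iA_i\,.\]
Minimal extrapolation is the program
\begin{equation}\label{ME}\tag{$\mathrm{ME}$}
\text{minimize }\mu(\A)\text{ over nonnegative measures $\mu$ on $\A$ with }\int Z\,\dd\mu(Z)=T\,.
\end{equation}
This is total variation minimization over signed measures on $X$, with the signs moved into the atoms so that the trivial ambiguities disappear. Its value is the \textit{nuclear norm} $\norm T_*$.

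\subsection*{The question}
\textit{For how large an $r$ is $\sigma$ the unique solution of \eqref{ME}?} The observation has about $n^d$ entries and the target has about $rn$ parameters, so $r$ cannot exceed the order $n^{d-1}$.

\subsection*{Earlier work}
The nuclear norm of a tensor is one of the atomic norms of Chandrasekaran, Recht, Parrilo and Willsky \cite{CRPW12}. Tang and Shah \cite{TS15} proposed \eqref{ME} as a decomposition method and proved recovery in an undercomplete regime, $r\leq n$. For general tensors of order three, Li, Prater, Shen and Tang \cite{LPST22} reached $r\leq n^{17/16}$ up to logarithms. Kivva and Potechin \cite{KP20} reached $r\leq n^{3/2}/\mathrm{polylog}(n)$, and showed that a semidefinite program finds the solution in that range. To our knowledge this is the best bound so far. It leaves the range between $n^{3/2}$ and $n^2$ open.

Both ends of this range have a meaning. A generic tensor of rank at most a constant times $n^2$ has a unique shortest decomposition \cite{CO12}, although a shortest decomposition need not minimize total variation. On the other hand, $n^{3/2}$ is where known polynomial time algorithms for random components stop \cite{MSS16}, and Wein \cite{Wei23} proved, in a closely related model, that low degree polynomials cannot go further.

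\subsection*{Results}
We show that the parameter count gives the right order.
\begin{description}
\item[Exact reconstruction] In both models, if $r\leq cn^{d-1}$, then with probability at least $1-e^{-cn}$ the measure $\sigma$ is the unique solution of \eqref{ME} for all choices of the weights (Theorems \ref{main} and \ref{sym}). Here $c>0$ depends only on $d$, and $n$ is large.
\item[Sharpness] If $r\geq Cn^{d-1}$, reconstruction fails almost surely (Proposition \ref{converse}).
\item[Imperfect observations] For general tensors the reconstruction is stable under noise, and $O(rn)$ Gaussian measurements of $T$ are enough (Propositions \ref{stable} and \ref{sensing}).
\end{description}
We do not determine the best constant $c$. Nor do we claim an efficient algorithm: computing the nuclear norm is NP-hard in general \cite{FL18}. Our results show that any obstacle at $n^{3/2}$ lies in solving the program, since its solution is still the right one.

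\subsection*{The method}
Our dual polynomial is the one of least Euclidean norm that has the prescribed values and a critical point at each atom. Candidates of this kind are standard \cite{CFG14,DP15}, and were used for tensors in \cite{LPST22,KP20}. The task is to bound its supremum.

The candidate is the sum of a series. Its first term is $\sum_iA_i$, which Bubeck, Li and Nagaraj \cite{BLN21} also used, for approximate interpolation of random data. This term has independent summands and a net argument applies. The later terms have strongly dependent summands, and their Euclidean norms are far larger than their suprema. We use the Maurey--Pisier inequality \cite{Pis86} to bound each supremum by the operator norm of a Jacobian matrix. We then estimate that norm by comparing its trace moments with those of $d$ ordinary Gram matrices of size about $r^{1/(d-1)}$. The comparison loses no logarithm. It starts from the factorization of trace moments over the tensor factors, which Ambainis, Harrow and Hastings \cite{AHH12} used for sums of random product projections.

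\subsection*{Organization}
Section \ref{Sdual} states the interpolation criterion and the limit set by the parameter count. Section \ref{Sgen} treats general tensors, and Section \ref{Ssym} treats symmetric ones. Section \ref{Sobs} deals with noise and with incomplete observations. The longer proofs are in the appendices.

We write $\norm{\cdot}$ for the Euclidean norm of a vector or tensor and for the operator norm of a linear map. We put $\norm Q_\infty=\max_{Z\in\A}\ip QZ$ and $[m]=\{1,\dotsc,m\}$. The letter $C$ denotes constants that depend only on $d$.

\section{Dual polynomials for tensors}\label{Sdual}
This section applies to both models. We identify a tensor $Q\in\Hs$ with the polynomial $Q(x)=\ip Q{x^\otimes}$ on $X$.

\subsection{The interpolation criterion}
The following is Lemma 1.1 of \cite{dCG12} in the present notation.
\begin{lemma}[Dual polynomial]\label{dual}
Suppose that $Q\in\Hs$ and that
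\begin{enumerate}[$(i)$]
\item $A_1,\dotsc,A_r$ are linearly independent,
\item $\ip Q{A_i}=1$ for all $i$,
\item $\ip QZ<1$ for all other $Z\in\A$.
\end{enumerate}
Then, for all weights $\lambda_i\geq0$, the measure $\sigma$ is the unique solution of \eqref{ME}.
\end{lemma}
\begin{proof}
A feasible $\mu$ satisfies $\mu(\A)\geq\int\ip QZ\,\dd\mu=\ip QT=\sigma(\A)$. Equality forces $\mu$ to be carried by the $A_i$, and then $(i)$ gives $\mu=\sigma$.
\end{proof}

\subsection{An approximate bound suffices}
We shall obtain $(iii)$ in the stronger form
\begin{equation}\label{gap}
\ip QZ\leq1-\kappa\min_i\norm{Z-A_i}^2\qquad\text{for all }Z\in\A,
\end{equation}
with $\kappa>0$ depending only on $d$. Probabilistic estimates give such a bound only up to an additive error. The next lemma removes the error. Let $\Sc$ be the finite set of $x\in X$ with $x^\otimes\in\{\pm A_1,\dotsc,\pm A_r\}$, and let $\varrho(x)$ be the geodesic distance from $x$ to $\Sc$.

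\begin{lemma}\label{rigid}
For each $\kappa_0\in(0,1]$ there are $\eta_0,\kappa>0$, depending only on $\kappa_0$ and $d$, with the following property. Suppose that
\begin{enumerate}[$(a)$]
\item distinct points of $\Sc$ are at distance at least $1$,
\item $\ip Q{A_i}=1$ for all $i$, and each point of $\Sc$ is a critical point of $Q$ on $X$,
\item $\abs{Q(x)}\leq1-\kappa_0\varrho(x)^2+\eta_0$ for all $x\in X$.
\end{enumerate}
Then \eqref{gap} holds.
\end{lemma}
\begin{proof}
See \ref{Prigid}.
\end{proof}

\subsection{The parameter count}
Let $\ell=1+\dim\A$ be the number of parameters of one weighted atom. It equals $d(n-1)+1$ for general tensors and $n$ for symmetric tensors. In both cases $\dim\Hs/\ell\leq Cn^{d-1}$.
\begin{proposition}\label{converse}
If $r\ell>\dim\Hs$, then almost surely there are no positive weights for which $\sigma$ is the unique solution of \eqref{ME}.
\end{proposition}
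\begin{proof}
See \ref{Pconverse}.
\end{proof}

\section{Exact reconstruction of general tensors}\label{Sgen}
For later use we allow slightly unequal dimensions. In this section
\[\Hs=\R^{n_1}\otimes\dotsb\otimes\R^{n_d},\qquad n\leq n_t\leq2n,\]
and the vectors $a_i^t$ are independent and uniform on $S^{n_t-1}$. We call $t$ a \textit{mode}. A sign can be absorbed in $a_i^1$ without changing the distribution, so we take $A_i=a_i^\otimes$.

We say that an event is \textit{typical} if there are $c>0$ and $n_0$ such that it has probability at least $1-e^{-cn}$ whenever $n\geq n_0$ and $r\leq cn^{d-1}$. The constants $c$ and $n_0$ may depend only on $d$ and, when there is one, on the tolerance $\eta$.

\subsection{The Vandermonde system with derivatives}
Let $\T_i$ be the span of the tensors obtained from $A_i$ by replacing one factor with an arbitrary vector. For $s\in\{0,1,\dotsc,d\}$, let $\Pi_i^s$ act as $a_i^t(a_i^t)^\top$ in each mode $t\neq s$, and as the identity in mode $s$ if $s\neq0$. The orthogonal projection onto $\T_i$ is
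\begin{equation}\label{proj}
\Pi_i=\Pi_i^1+\dotsb+\Pi_i^d-(d-1)\Pi_i^0\,.
\end{equation}
The role of the Vandermonde matrix is played by the map
\[\Phi:\T_1\oplus\dotsb\oplus\T_r\to\Hs,\qquad\Phi(Y)=Y_1+\dotsb+Y_r,\]
defined on the external orthogonal sum. We have
\[\Phi^*Q=(\Pi_iQ)_i,\qquad\Phi^*\Phi=I+K,\qquad(KY)_i=\sum_{j\neq i}\Pi_iY_j\,.\]

\begin{lemma}\label{vander}
The event $\norm K\leq1/2$ is typical.
\end{lemma}
\begin{proof}
See \ref{Pvander}.
\end{proof}

\subsection{The interpolating polynomial}
Fix deterministic numbers $w_1,\dotsc,w_r\in[-1,1]$ and put $Y=(w_iA_i)_i$. When $\norm K\leq1/2$, define
\begin{equation}\label{series}
Q=\Phi(I+K)^{-1}Y=\sum_{k\geq0}(-1)^kD_k,
\end{equation}
where
\[D_k=\Phi K^kY=\sum_{i_0\neq i_1,\ \dotsc,\ i_{k-1}\neq i_k}w_{i_0}\,\Pi_{i_k}\dotsb\Pi_{i_1}A_{i_0}\,.\]
Then $\Pi_iQ=w_iA_i$ for all $i$, and $\norm Q^2=\ip Y{(I+K)^{-1}Y}\leq2r$. We compare $Q$ with the function
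\[M(x)=\max_i\abs{\ip{A_i}{x^\otimes}}\,.\]

\begin{lemma}[The first term]\label{first}
For each $\eta>0$ the following event is typical: $\abs{D_0(x)}\leq M(x)^{1/3}+\eta$ for all $x\in X$, and $\abs{\ip{a_i^t}{a_j^t}}\leq1/2$ for all $t$ and all $i\neq j$.
\end{lemma}
\begin{proof}
See \ref{Pfirst}.
\end{proof}

The next lemma is the main estimate of the paper.
\begin{lemma}[The corrections]\label{corr}
For each $\eta>0$, the event $\sum_{k\geq1}\norm{D_k}_\infty\leq\eta$ is typical.
\end{lemma}
\begin{proof}
See \ref{Pcorr}.
\end{proof}

\noindent Together, the three lemmas give the following statement.
\begin{proposition}\label{interp}
Fix $\eta>0$ and $w\in[-1,1]^r$. Typically there is a multilinear form $Q$ with $\norm Q^2\leq2r$ such that
\begin{align}
Q(a_i^1,\dotsc,a_i^{t-1},u,a_i^{t+1},\dotsc,a_i^d)&=w_i\ip u{a_i^t}&&\text{for all $i$, $t$ and }u\in\R^{n_t},\label{jet}\\
\abs{Q(x)}&\leq M(x)^{1/3}+\eta&&\text{for all }x\in X.\label{bound}
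\end{align}
\end{proposition}

\subsection{The main theorem}
\begin{theorem}\label{main}
For each $d\geq3$ there are $c,\kappa>0$ and $n_0$ such that the following holds for general tensors. If $n\geq n_0$ and $r\leq cn^{d-1}$, then with probability at least $1-e^{-cn}$:
\begin{enumerate}[$(i)$]
\item $\norm K\leq1/2$, and there is a tensor $Q$ satisfying $\ip Q{A_i}=1$ for all $i$, $\norm Q^2\leq2r$ and \eqref{gap};
\item for all weights $\lambda_i\geq0$, the measure $\sigma$ is the unique solution of \eqref{ME}. In particular $\norm T_*=\sum_i\lambda_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $w_i=1$ in Proposition \ref{interp}. We check the conditions of Lemma \ref{rigid}. Condition $(a)$ follows from the second part of Lemma \ref{first}, and $(b)$ follows from \eqref{jet}. Since $\cos u\leq e^{-u^2/2}$ on $[0,\pi/2]$, we have $M\leq e^{-\varrho^2/2}$. As $\varrho\leq\pi\sqrt d/2$, this gives $M^{1/3}\leq1-\kappa_0\varrho^2$ with $\kappa_0$ depending only on $d$. So \eqref{bound} with $\eta=\eta_0$ gives $(c)$, and $(i)$ is proved. The map $\Phi$ is injective, so the $A_i$ are linearly independent. Lemma \ref{dual} now gives $(ii)$.
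\end{proof}

\begin{remark}
Geometrically, $A_1,\dotsc,A_r$ are the vertices of a simplex that is an exposed face of the nuclear unit ball. The assumption $d\geq3$ is needed. For matrices, two random rank-one terms almost surely do not lie on a common proper face.
\end{remark}

\section{Exact reconstruction from standard moments}\label{Ssym}
In the symmetric model, $T$ is the list of moments of degree $d$ of the signed measure $\sum_i\varepsilon_i\lambda_i\delta_{a_i}$ on the sphere. The modes are no longer independent. We restore independence by splitting the coordinates into $d+1$ blocks, and we add $d+1$ multilinear forms, each of which omits one block. The extra block lets us compensate exactly for the random lengths of the pieces of $a_i$.

\begin{theorem}\label{sym}
For each $d\geq3$ there are $c,\kappa>0$ and $n_0$ such that the following holds for symmetric tensors. Let $n\geq n_0$ and $r\leq cn^{d-1}$, and fix the signs $\varepsilon_i$. With probability at least $1-e^{-cn}$ there is a symmetric tensor $Q$ satisfying $\ip Q{A_i}=1$ for all $i$ and \eqref{gap}, and $\sigma$ is the unique solution of \eqref{ME} for all weights $\lambda_i\geq0$.
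\end{theorem}
\begin{proof}
See Appendix \ref{Psym}.
\end{proof}

\noindent Taking all signs positive gives a counterpart, in high dimension, of the theorem of \cite{dCG12} on nonnegative measures.
\begin{cor}
Let $n\geq n_0$ and $r\leq cn^{d-1}$. With probability at least $1-e^{-cn}$, every probability measure on $\{a_1,\dotsc,a_r\}$ is determined among all probability measures on $S^{n-1}$ by its moments of degree $d$. When $d$ is even, antipodal points are identified.
\end{cor}

\section{Noisy and incomplete observations}\label{Sobs}
We return to general tensors and fix $A_1,\dotsc,A_r$ satisfying $(i)$ of Theorem \ref{main}.

\subsection{Noise}
Partition $\A$ into measurable cells $\A_1,\dotsc,\A_r$ by assigning each tensor to a nearest $A_i$.
\begin{proposition}\label{stable}
Let $\mu$ be a nonnegative measure on $\A$ with $\mu(\A)\leq\sigma(\A)$ and $\norm{\int Z\,\dd\mu-T}\leq\epsilon$. Then
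\[\sum_i\int_{\A_i}\norm{Z-A_i}^2\,\dd\mu+\Big(\sum_i\big(\mu(\A_i)-\lambda_i\big)^2\Big)^{1/2}\leq C\sqrt r\,\epsilon\,.\]
\end{proposition}
\begin{proof}
See \ref{Pstable}.
\end{proof}
\noindent If $T$ is known up to an error $\epsilon/2$, and the constraint in \eqref{ME} is relaxed by the same amount, then the proposition applies to every minimizer.

\subsection{Compressed sensing of tensors}
\begin{proposition}\label{sensing}
Fix the weights $\lambda_i$. Let $\Psi:\Hs\to\R^N$ have independent standard Gaussian entries, where $N\geq Crn$. With probability at least $1-e^{-N/C}$, the tensor $T$ is the unique minimizer of $\norm{T'}_*$ subject to $\Psi T'=\Psi T$.
\end{proposition}
\begin{proof}
See \ref{Psensing}.
\end{proof}
\noindent With Theorem \ref{main}, this recovers the components themselves from a number of measurements proportional to the number of parameters.

\appendix

\section{Proofs of Section \ref{Sdual}}

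\subsection{Proof of Lemma \ref{rigid}}\label{Prigid}
Put $u_0=\kappa_0/(2d^3)$, $\eta_0=\kappa_0u_0^2/6$ and $\kappa=\kappa_0u_0^2/8$. Let $Z=e\,x^\otimes$ with $e=\pm1$. Recall that $\norm{Z-A_i}\leq2$. If $\varrho(x)\geq u_0$, then $(c)$ gives $\ip QZ\leq1-\kappa_0u_0^2/2$, which implies \eqref{gap}.

Suppose that $\varrho(x)<u_0$. Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in\Sc$ and $\gamma(\varrho(x))=x$. Choose $e_0=\pm1$ and $i$ with $e_0\gamma(0)^\otimes=A_i$, and put $\psi=e_0\,Q\circ\gamma$. By $(b)$, $\psi(0)=1$ and $\psi'(0)=0$. The function $\psi$ is an exponential sum with frequencies in $[-d,d]$, and $\abs\psi\leq2$ on $\R$. Bernstein's inequality gives $\abs{\psi''}\leq2d^2$ and $\abs{\psi'''}\leq2d^3$.

By $(a)$ we have $\varrho(\gamma(u_0))=u_0$, so $\psi(u_0)\leq1-5\kappa_0u_0^2/6$. On $[0,u_0]$ the third order Taylor remainder is at most $\kappa_0u^2/6$. Hence $\psi''(0)/2\leq-2\kappa_0/3$, and
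\[0\leq\psi(u)\leq1-\kappa_0u^2/2\qquad(0\leq u\leq u_0).\]
If $e=-e_0$, then $\ip QZ\leq0$. If $e=e_0$, then $\ip QZ=\psi(\varrho(x))$ and $\norm{Z-A_i}\leq d\varrho(x)$. In both cases \eqref{gap} follows.\hfill$\square$

\subsection{Proof of Proposition \ref{converse}}\label{Pconverse}
Let $U$ be the set of $(\lambda,A)\in(0,\infty)^r\times\A^r$ such that the $A_i$ are distinct, and every $(\lambda',A')\in(0,\infty)^r\times\A^r$ with
\[\sum_i\lambda_i'A_i'=\sum_i\lambda_iA_i\quad\text{and}\quad\sum_i\lambda_i'\leq\sum_i\lambda_i\]
is a permutation of $(\lambda,A)$. The set $U$ is semialgebraic, and the polynomial map $(\lambda,A)\mapsto\sum_i\lambda_iA_i$ has finite fibers on it. So $\dim U\leq\dim\Hs<r\ell$, and $U$ has measure zero.

Suppose that the $A_i$ are distinct and that $\sigma$ is the unique solution for some positive weights. Let $\tilde\sigma$ have the same atoms and other positive weights. If $\mu\neq\tilde\sigma$ had the same observation as $\tilde\sigma$ and no larger mass, then for small $u>0$ the nonnegative measure $\sigma+u(\mu-\tilde\sigma)$ would contradict the uniqueness of $\sigma$. Thus $(0,\infty)^r\times\{A\}\subset U$. By Fubini's theorem such $A$ form a null set.\hfill$\square$

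\section{Proofs of Section \ref{Sgen}}
Let $\delta\in(0,1)$ be a small constant, to be chosen in terms of $d$ and $\eta$. Put
\[m=\lfloor\delta n\rfloor,\qquad\theta=\sqrt{m/n},\]
and assume that $r\leq m^{d-1}$ and that $n$ is large. The constants $C$ do not depend on $\delta$.

\subsection{Comparison with Gram matrices}
Extend each sequence $(a_i^t)_i$ to an infinite independent sequence, and let $G_t$ be the Gram matrix of $a_1^t,\dotsc,a_m^t$. We use two known results.

The first is \cite[Theorem 5.58]{Ver12}. For $u\geq0$, with probability at least $1-2e^{-u^2/C}$, all singular values of the matrix with columns $a_1^t,\dotsc,a_m^t$ lie within $(C\sqrt m+u)/\sqrt n$ of $1$. On that event $R=1+\norm{G_t-I}/\theta$ is at most $C(1+u^2/m)$. Hence $\E R^e\leq C^e$ for $e\leq m$. Since $\norm{G_t-I}\leq\theta R$ and $\norm{G_t}\leq R$, we get
\begin{equation}\label{gram}
\E\,\norm{G_t-I}^q\norm{G_t}^{e-q}\leq C^e\theta^q\qquad(0\leq q\leq e\leq m).
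\end{equation}

The second is a case of the theorem of Mingo and Speicher \cite{MS12}. Take a connected multigraph with no bridge, loops being allowed, and attach a symmetric $m\times m$ matrix $B_f$ to each edge $f$. Summing over all labellings $i$ of the vertices by $[m]$,
\begin{equation}\label{MS}
\Big\lvert\sum_i\prod_{f=vv'}B_f\big(i(v),i(v')\big)\Big\rvert\leq m\prod_f\norm{B_f}\,.
\end{equation}
A graph in which all degrees are even has no bridge.

\subsubsection*{Diagrams}
A \textit{diagram} consists of
\begin{itemize}
\item a finite set $\V$ of vertices, and subsets $\V_1,\dotsc,\V_d$ such that each vertex is missing from at most one of them;
\item a possibly empty set $\Oc\subset\V_1\cap\dotsb\cap\V_d$ of \textit{sources};
\item for each $t$, a multigraph on $\V_t$, some of whose edges are declared \textit{strict}.
\end{itemize}
For a labelling $i$ of $\V_t$ by positive integers, put $F_t(i)=0$ if some strict edge of mode $t$ has equal labels at its ends. Otherwise put
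\[F_t(i)=\prod_{vv'}\ip{a_{i(v)}^t}{a_{i(v')}^t},\]
the product being over the edges of mode $t$. Every monomial in the coordinates of the $a_i^t$ has nonnegative expectation. Therefore
\begin{equation}\label{pos}
\E F_t(i)\geq0\,.
\end{equation}
This expectation depends only on the \textit{pattern} of $i$, that is, on the partition of $\V_t$ into level sets of $i$. The \textit{value} of the diagram is
\[\Val=\sum_{i:\V\to[r]}\ \prod_{t=1}^d\E F_t(i|_{\V_t})\,.\]
For $j:\Oc\to[m]$, let $z_t(j)$ be the sum of $\E F_t(i)$ over all $i:\V_t\to[m]$ that extend $j$. It depends only on the pattern $\rho$ of $j$, and we also write $z_t(\rho)$. In this sum an ordinary edge carries an entry of $G_t$, and a strict edge carries an entry of $G_t-I$.

\begin{lemma}\label{compare}
If $\abs\V\leq m/2$, then
\[\Val\leq2^{d\abs\V}\sum_\rho m^{(d-1)\abs\rho}\prod_{t=1}^dz_t(\rho),\]
where $\rho$ runs over the partitions of $\Oc$ and $\abs\rho$ is the number of blocks.
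\end{lemma}
\begin{proof}
For a partition $\pi$ of $\V$, let $\pi_t$ and $\rho$ be its restrictions to $\V_t$ and $\Oc$. Let $y_t(\pi_t)$ be the common value of $\E F_t(i)$ over labellings with pattern $\pi_t$. By \eqref{pos},
\[\Val\leq\sum_\pi r^{\abs\pi}\prod_ty_t(\pi_t)\,.\]
A block of $\pi$ that contains a source meets every $\V_t$, and any other block meets at least $d-1$ of them. Since $r\leq m^{d-1}$, it follows that
\[r^{\abs\pi}\leq m^{(d-1)\abs\rho}\prod_tm^{\abs{\pi_t}-\abs\rho}\,.\]
Because $d\geq3$, any two vertices lie in a common $\V_t$. So $\pi$ is determined by $(\pi_1,\dotsc,\pi_d)$. For fixed $\rho$ we may therefore enlarge the sum by letting the $\pi_t$ range independently over the extensions of $\rho$.

Finally, a labelling $j$ with pattern $\rho$ has at least $(m/2)^{\abs{\pi_t}-\abs\rho}$ extensions with values in $[m]$ and pattern $\pi_t$. Hence
\[\sum_{\pi_t}m^{\abs{\pi_t}-\abs\rho}\,y_t(\pi_t)\leq2^{\abs\V}z_t(\rho)\,.\qedhere\]
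\end{proof}

\subsection{Proof of Lemma \ref{vander}}\label{Pvander}
Let $p=\lfloor m/4\rfloor$. The operator $K$ is symmetric, and
\[\tr K^{2p}=\sum\tr(\Pi_{i_1}\dotsb\Pi_{i_{2p}}),\]
where cyclically consecutive indices are distinct. Expand each projection by \eqref{proj}. The absolute values of the coefficients add up to $(2d-1)^{2p}$.

Fix the resulting superscripts $s_1,\dotsc,s_{2p}$, and put $\V=[2p]$ and $\V_t=\{l:s_l\neq t\}$. The trace factors over the modes. In mode $t$ it is the product of inner products along the cycle that visits $\V_t$ in order, or $n_t$ if $\V_t$ is empty. Declare an edge strict when it goes from a position to the next one in the cyclic order of $\V$. Each such pair of positions lies in some $\V_t$, so there are at least $2p$ strict edges.

This is a diagram without sources. When $\V_t$ is nonempty, $z_t$ is the expected trace of a product of at most $2p$ matrices $G_t$ and $G_t-I$. Lemma \ref{compare} and \eqref{gram} give
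\[\E\tr K^{2p}\leq(2n)^d(C\theta)^{2p}\,.\]
Choose $\delta$ so that $C\theta\leq1/4$. Then $\Prob(\norm K>1/2)\leq(2n)^d2^{-2p}$.\hfill$\square$

\subsection{Proof of Lemma \ref{first}}\label{Pfirst}
Let $0<\gamma\leq1/(2d)$, and let $\mathcal N\subset X$ be a product of Euclidean $\gamma$-nets of the spheres, with $\abs{\mathcal N}\leq(3/\gamma)^{2dn}$. Choose $\tau>0$ so that $\gamma/(8\tau)\geq2d\log(3/\gamma)+2$. For $x\in\mathcal N$ put $\xi_{it}=\ip{a_i^t}{x^t}$, so that $D_0(x)=\sum_iw_i\prod_t\xi_{it}$. Let $J$ be the set of $i$ such that $\abs{\xi_{it}}>\tau$ for all $t$.

\subsubsection*{Indices outside $J$}
The variables $U_i=w_i\mathbf 1_{i\notin J}\prod_t\xi_{it}$ are independent and symmetric. Since $d\geq3$, we have $\abs{U_i}\leq\tau\sum_t\xi_{it}^2$. The even moments of $\xi_{it}$ are at most those of a centered Gaussian variable of variance $1/n$. With $\beta=n/(8\tau)$, this gives $\E e^{2\beta\abs{U_i}}\leq2^{d/2}$ and $\E U_i^4\leq3^dn^{-2d}$. By the Cauchy--Schwarz inequality,
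\[\E e^{\beta U_i}\leq1+\tfrac12\beta^2\,\E\big[U_i^2e^{\beta\abs{U_i}}\big]\leq\exp(C\tau^{-2}n^{2-d})\,.\]
As $r\leq\delta n^{d-1}$, we obtain
\[\Prob\Big(\Big\lvert\sum_iU_i\Big\rvert>\gamma\Big)\leq2\exp\Big(-\frac{\gamma n}{8\tau}+\frac{C\delta n}{\tau^2}\Big)\,.\]
Choose $\delta$ so that $C\delta\leq\tau^2$. Then, with probability at least $1-2e^{-n}$, we have $\abs{\sum_iU_i}\leq\gamma$ at every $x\in\mathcal N$.

\subsubsection*{Indices in $J$}
Let $b=\lceil3/\tau^2\rceil$. With probability at least $1-2dr^2e^{-n\gamma^2/(2b^2)}$, we have $\abs{\ip{a_i^t}{a_j^t}}\leq\gamma/b$ for all $t$ and all $i\neq j$. This gives the second assertion of the lemma. On this event, the Gram matrix of at most $b$ vectors of one mode has norm at most $1+\gamma$. Hence $\abs J<b$, and $\sum_{i\in J}\xi_{it}^2\leq1+\gamma$ for each $t$. By the inequality of arithmetic and geometric means,
\[\sum_{i\in J}\prod_t\abs{\xi_{it}}\leq M(x)^{1-2/d}\sum_{i\in J}\frac1d\sum_t\xi_{it}^2\leq M(x)^{1/3}+\gamma\,.\]

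\subsubsection*{From the net to $X$}
We have shown that $\abs{D_0}\leq M^{1/3}+2\gamma\leq3$ on $\mathcal N$. For every $x\in X$ there is $x'\in\mathcal N$ with $\norm{x^\otimes-(x')^\otimes}_*\leq d\gamma\leq1/2$. It follows first that $\norm{D_0}_\infty\leq6$, and then that
\[\abs{D_0(x)}\leq M(x)^{1/3}+(d\gamma)^{1/3}+2\gamma+6d\gamma\,.\]
Taking $\gamma$ small in terms of $\eta$ and $d$ finishes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{corr}}\label{Pcorr}
Let $1\leq k\leq\sqrt n$ and $p=\lfloor m/(4k+4)\rfloor$. For large $n$ we have $p\geq2$, $2p(k+1)\leq m/2$ and $2pk\geq m/8$. Our aim is the bound
\begin{equation}\label{aim}
\E\norm{D_k}_\infty^{2p}\leq n^C(C\theta)^{2pk}\,.
\end{equation}
By \eqref{proj} and Minkowski's inequality, it is enough to prove it with $D_k$ replaced by
\[D=\sum_{i_0\neq i_1,\ \dotsc,\ i_{k-1}\neq i_k}w_{i_0}\,\Pi_{i_k}^{s_k}\dotsb\Pi_{i_1}^{s_1}A_{i_0},\]
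for fixed $s_1,\dotsc,s_k\in\{0,\dotsc,d\}$. Put $s_0=0$.

\subsubsection*{Step 1: the derivative}
Each summand of $D$ is $w_{i_0}$ times a tensor product. Let $0=l_0<l_1<\dotsb<l_h$ be the positions $l$ with $s_l\neq t$. The factor in mode $t$ is
\begin{equation}\label{path}
\ip{a^t_{i_{l_0}}}{a^t_{i_{l_1}}}\dotsb\ip{a^t_{i_{l_{h-1}}}}{a^t_{i_{l_h}}}\;a^t_{i_{l_h}}\,.
\end{equation}
We view it as a path that starts at position $0$ and ends in an \textit{output vector}. An edge is strict if it joins consecutive positions $l-1$ and $l$. The pair $\{0,1\}$ gives a strict edge in at least two modes, and each other consecutive pair gives one in at least one mode. So there are at least $k+1$ strict edges.

Formula \eqref{path} defines $D$ as a polynomial in the vectors $a_i^t$. By the product rule, its derivative $\dd D$ is a sum of at most $d(2k+1)$ linear maps. Each of them is obtained by choosing one occurrence of a vector in \eqref{path}, say $a^t_{i_v}$, and replacing it with the increment $\dot a^t_{i_v}$. Fix one such map $L$. After renumbering the modes we may assume that the replaced occurrence is in mode $1$, and that $s_v\in\{0,2\}$. At most one edge is destroyed, so at least $k$ strict edges remain.

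\subsubsection*{Step 2: the diagram}
The columns of $L$ are indexed by the label $i_v$ and a coordinate of the increment. Thus $\tr(LL^*)^p$ is obtained by arranging $2p$ copies of the $d$ paths in a circle and joining neighboring copies in two alternating ways.
\begin{itemize}
\item At an \textit{output junction}, in each mode, we take the inner product of the two output vectors.
\item At an \textit{input junction}, we identify the two vertices $v$. In mode $1$ we also take the inner product of the two vectors that were paired with the increments.
\end{itemize}
There is one exceptional case. If the replaced occurrence is the output vector of mode $1$, then the contractions in that mode close up and give a factor $n_1$ in place of these inner products.

The new edges are not strict. The sources are the copies of position $0$, and $\V_t$ consists of the copies of the positions $l$ with $s_l\neq t$. We obtain a diagram with $\abs\V\leq2p(k+1)$. Let mode $t$ have $e_t$ edges, of which $q_t$ are strict. Then
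\begin{equation}\label{count}
e_t\leq2p(k+1),\qquad q_1+\dotsb+q_d\geq2pk\,.
\end{equation}
By \eqref{pos}, we may replace the weights $w_i$ with $1$ and drop any constraint on the labels that is not recorded by a strict edge. Hence $\E\tr(LL^*)^p\leq\nu\Val$, where $\nu=n_1$ in the exceptional case and $\nu=1$ otherwise. Lemma \ref{compare} gives
\begin{equation}\label{split}
\E\tr(LL^*)^p\leq2^{d\abs\V}\sum_\rho\Big(\nu\,m^{\abs\rho}z_1(\rho)z_2(\rho)\Big)\prod_{t\geq3}\Big(m^{\abs\rho}z_t(\rho)\Big)\,.
\end{equation}
We use below that at least $2^{-\abs\V}m^{\abs\rho}$ labellings $j:\Oc\to[m]$ have pattern $\rho$.

\subsubsection*{Step 3: the modes $t\geq3$}
Fix $\rho$. The position $v$ is present in mode $t$, so both kinds of junction connect neighboring copies, and the graph of mode $t$ is connected. Every vertex other than a source has even degree. Identify the sources in each block of $\rho$.

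If a resulting vertex has odd degree, then the vector bearing its label occurs an odd number of times in each product $F_t(i)$, and $z_t(\rho)=0$. Otherwise \eqref{MS} applies to the quotient graph. By \eqref{pos}, the sum of $z_t(j)$ over the $j$ with pattern $\rho$ is at most the expected sum over all labellings of that graph. In both cases \eqref{gram} yields
\begin{equation}\label{other}
m^{\abs\rho}z_t(\rho)\leq2^{\abs\V}\,m\,C^{e_t}\theta^{q_t}\,.
\end{equation}

\subsubsection*{Step 4: the modes $1$ and $2$}
These two modes are treated together, and they absorb the sum over $\rho$.

In mode $1$, the replacement cuts each path into a part containing the source and a part containing the output. The source parts meet in pairs at the input junctions. They form $p$ disjoint paths, each joining the sources of two neighboring copies. Summing over the inner labels of such a path gives an entry of a symmetric matrix $B_1$, which is a product of matrices $G_1$ and $G_1-I$, one for each edge. If $v=0$, the two sources are identified and we take $B_1=I$. The output parts form a single cycle, disjoint from these paths. Summing over its labels gives the trace of another such product $B_0$. In the exceptional case the cycle is absent, and we take for $B_0$ the identity of $\R^{n_1}$, whose trace is $\nu$. Let $j_\alpha$ denote the label of the source of copy $\alpha$. We have shown that
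\[\nu\,z_1(j)=\E\Big[\tr B_0\prod_{\text{input junctions }\alpha\beta}B_1(j_\alpha,j_\beta)\Big]\,.\]

In mode $2$ the paths meet in pairs at the output junctions, and again form $p$ paths between sources. If $s_v=0$ and $v\neq0$, some of their inner vertices are identified. Undoing these identifications adds only nonnegative terms, by \eqref{pos}. So
\[z_2(j)\leq\E\prod_{\text{output junctions }\alpha\beta}B_2(j_\alpha,j_\beta),\]
where $B_2$ is a symmetric product of matrices $G_2$ and $G_2-I$.

The two kinds of junction alternate around the circle, and $G_1$ and $G_2$ are independent. Therefore
\begin{equation}\label{pair}
\begin{split}
\sum_\rho\nu\,m^{\abs\rho}z_1(\rho)z_2(\rho)&\leq2^{\abs\V}\,\E\big[\tr B_0\cdot\tr(B_1B_2)^p\big]\\
&\leq2^{\abs\V}\,2nm\,C^{e_1+e_2}\theta^{q_1+q_2}\,.
\end{split}
\end{equation}
For the last inequality, bound each trace by the dimension times the product of the norms, and use \eqref{gram}.

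Combining \eqref{count}--\eqref{pair} gives $\E\norm L^{2p}\leq(2n)^d(C\theta)^{2pk}$. The number of maps $L$ is at most $C^k$, so
\begin{equation}\label{jac}
\E\norm{\dd D}^{2p}\leq(2n)^d(C\theta)^{2pk}\,.
\end{equation}

\subsubsection*{Step 5: from the derivative to the supremum}
We follow the argument of Maurey and Pisier \cite{Pis86}. Write $a_i^t=g_i^t/\norm{g_i^t}$, where $g=(g_i^t)$ is a standard Gaussian vector, and put $f(g)=D(a)$. Changing the sign of all vectors of one mode changes the sign of $D$, so $\E f=0$.

Let $g'$ be an independent copy of $g$, and put $g_\varphi=g\sin\varphi+g'\cos\varphi$. Almost surely no block of $g_\varphi$ vanishes for any $\varphi$, and so
\[f(g)-f(g')=\int_0^{\pi/2}\dd f(g_\varphi)\,\dot g_\varphi\,\dd\varphi\,.\]
For each $\varphi$, the pair $(g_\varphi,\dot g_\varphi)$ has the law of $(g,g')$. Jensen's inequality gives
\[\E\norm{f(g)}_\infty^{2p}\leq(\pi/2)^{2p}\,\E\norm{\dd f(g)\,g'}_\infty^{2p}\,.\]
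Given $g$, the tensor $\dd f(g)g'$ is centered Gaussian, and its value at each $x\in X$ has variance at most $\norm{\dd f(g)}^2$. Its supremum is at most twice its maximum modulus on a product of $(1/2d)$-nets, which has at most $e^{Cn}$ points. As $p\leq n$, it follows that
\[\E\norm D_\infty^{2p}\leq(Cn)^p\,\E\norm{\dd f(g)}^{2p}\,.\]
By the chain rule, $\norm{\dd f(g)}\leq\norm{\dd D}\max_{i,t}\norm{g_i^t}^{-1}$. The lengths $\norm{g_i^t}$ are independent of the directions $a_i^t$, and
\[\E\norm{g_i^t}^{-2p}=\prod_{l=1}^p(n_t-2l)^{-1}\leq(2/n)^p\,.\]
Hence $\E\norm D_\infty^{2p}\leq dr\,C^p\,\E\norm{\dd D}^{2p}$. With \eqref{jac}, this proves \eqref{aim}.

\subsubsection*{Last step}
By \eqref{aim} and Markov's inequality, outside an event of probability $n^{C+1}2^{-m/8}$ we have $\norm{D_k}_\infty\leq(2C\theta)^k$ for all $1\leq k\leq\sqrt n$. For small $\delta$ these bounds add up to at most $\eta/2$. On the event of Lemma \ref{vander}, we also have $\norm{D_k}_\infty\leq\norm{\Phi K^kY}\leq2^{-k}\sqrt{2r}$ for every $k$. So the terms with $k>\sqrt n$ add up to at most $\eta/2$ when $n$ is large.\hfill$\square$

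\section{Proofs of Section \ref{Ssym}}\label{Psym}
We prove Theorem \ref{sym}. Let $\eta>0$ be small in terms of $d$. It will be fixed at the end.

\subsubsection*{Step 1: interpolation}
Put $b=d+1$, and split the coordinates of $\R^n$ into $b$ blocks whose sizes differ by at most one. Write
\[a_i=(\rho_{i1}u_i^1,\dotsc,\rho_{ib}u_i^b),\qquad\norm{u_i^t}=1,\qquad\sum_t\rho_{it}^2=1\,.\]
The $u_i^t$ are independent and uniform, and they are independent of the lengths $\rho_{it}>0$. For $s\in[b]$ put
\[\alpha_{is}=1-d\rho_{is}^2,\qquad w_{is}=\varepsilon_i\,\alpha_{is}\prod_{t\neq s}\rho_{it}^{-1}\,.\]
These numbers satisfy
\begin{equation}\label{alpha}
\sum_s\alpha_{is}=1,\qquad\sum_{s\neq t}\alpha_{is}=d\rho_{it}^2\,.
\end{equation}
By concentration on the sphere, outside an event of exponentially small probability all the $\rho_{it}$ are so close to $b^{-1/2}$ that
\[\abs{\rho_{it}-b^{-1/2}}\leq\eta,\qquad\alpha_{is}\geq\frac1{2b},\qquad\abs{w_{is}}\leq W:=(1+\eta)\,b^{d/2-1}\,.\]
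Condition on such lengths. For each $s$, apply Proposition \ref{interp} to the $d$ blocks other than $s$, with $\lfloor n/b\rfloor$ in place of $n$ and with the weights $w_{is}/W$. Multiply the resulting form by $W$ and call it $Q_s$. We also assume the typical events of Lemmas \ref{vander} and \ref{first} for these blocks.

The sum $Q=\sum_sQ_s$ is a homogeneous polynomial of degree $d$ on $\R^n$, that is, a symmetric tensor. By \eqref{jet} and \eqref{alpha}, block $t$ of its gradient at $a_i$ is
\[\varepsilon_i\sum_{s\neq t}\alpha_{is}\,\rho_{it}^{-1}u_i^t=d\,\varepsilon_i\,\rho_{it}u_i^t\,.\]
Thus $\nabla Q(a_i)=d\varepsilon_ia_i$, and $Q(a_i)=\varepsilon_i$ by Euler's identity. This is condition $(b)$ of Lemma \ref{rigid}. Since $\abs{\ip{u_i^t}{u_j^t}}\leq1/2$ for $i\neq j$, we have $\abs{\ip{a_i}{a_j}}\leq1/2$, which gives condition $(a)$.

\subsubsection*{Step 2: the global bound}
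Write a unit vector as $x=(\rho_1y^1,\dotsc,\rho_by^b)$, with $\rho_t\geq0$ and $\norm{y^t}=1$. Put
\[\omega_s=b^{d/2-1}\prod_{t\neq s}\rho_t,\qquad M_s=\max_i\prod_{t\neq s}\abs{\ip{u_i^t}{y^t}}\,.\]
Maclaurin's inequality and $\sum_t\rho_t^2=1$ give
\[\sum_s\omega_s\leq\Big(b^{-1/2}\sum_t\rho_t\Big)^d\leq b^{-1/2}\sum_t\rho_t=1-\frac12\sum_t(\rho_t-b^{-1/2})^2\,.\]
Define $\Delta\geq0$ by $\Delta^2=1-\sum_s\omega_sM_s^{1/3}$. Then
\begin{equation}\label{Delta}
\Delta^2\geq\frac12\sum_t(\rho_t-b^{-1/2})^2+\sum_s\omega_s(1-M_s^{1/3}),
\end{equation}
and \eqref{bound} gives
\begin{equation}\label{QDelta}
\abs{Q(x)}\leq(1+\eta)\sum_s\omega_s(M_s^{1/3}+\eta)\leq1-\Delta^2+3\eta\,.
\end{equation}
In particular $\abs Q\leq4$ on the sphere, so $Q$ is $C$-Lipschitz there by Bernstein's inequality.

Suppose that $\Delta\leq\Delta_0$, a small constant depending only on $d$. By \eqref{Delta}, $\abs{\rho_t-b^{-1/2}}\leq2\Delta$ for all $t$. Hence $\omega_s\geq1/(2b)$, and $1-M_s\leq C\Delta^2$ for all $s$. So for each $s$ there is an index $i(s)$ such that $y^t$ is within $C\Delta$ of $\pm u_{i(s)}^t$ for all $t\neq s$. Any two values of $s$ leave a block in common, and the lines spanned by the $u_i^t$ in that block are separated. Therefore $i(s)=i$ does not depend on $s$. We conclude that, for some signs $e_t$,
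\[\norm{x-x'}\leq C(\Delta+\eta),\qquad x'=(e_1\rho_{i1}u_i^1,\dotsc,e_b\rho_{ib}u_i^b)\,.\]
If all the $e_t$ are equal, then $x'=\pm a_i$ and $\varrho(x)\leq C(\Delta+\eta)$. In this case \eqref{QDelta} gives $\abs{Q(x)}\leq1-\varrho(x)^2/C+4\eta$. If they are not all equal, then multilinearity gives
\[\abs{Q(x')}=\Big\lvert\sum_se_s\alpha_{is}\Big\rvert\leq1-\frac1b,\]
and so $\abs{Q(x)}\leq1-1/(2b)$ when $\Delta_0$ and $\eta$ are small.

If $\Delta>\Delta_0$, then $\abs{Q(x)}\leq1-\Delta_0^2+3\eta$. Since $\varrho\leq\pi/2$, in all three cases we have
\[\abs{Q(x)}\leq1-\kappa_0\varrho(x)^2+4\eta,\]
where $\kappa_0>0$ depends only on $d$.

\subsubsection*{Last step}
Fix $\eta\leq\eta_0/4$. Lemma \ref{rigid} gives \eqref{gap}. Projecting the $t$-th factor of $A_i$ onto block $t$, for $t=1,\dotsc,d$, gives a nonzero multiple of $u_i^1\otimes\dotsb\otimes u_i^d$. These tensors are linearly independent by Lemma \ref{vander}, and hence so are the $A_i$. Lemma \ref{dual} completes the proof.\hfill$\square$

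\section{Proofs of Section \ref{Sobs}}
Both proofs use the following fact. For every $Z\in\A$ and every $i$,
\begin{equation}\label{tangent}
\text{there is }Z'\in\T_i\text{ with }\norm{Z-Z'}_*\leq C\norm{Z-A_i}^2\,.
\end{equation}
If $\ip Z{A_i}\leq0$, take $Z'=0$. Otherwise write $Z=x^\otimes$ with $\ip{x^t}{a_i^t}>0$ for all $t$. Then $\ip{x^t}{a_i^t}\geq\ip Z{A_i}$, so $h^t=x^t-a_i^t$ has norm at most $\norm{Z-A_i}$. Expand $Z=\bigotimes_t(a_i^t+h^t)$, and let $Z'$ be the sum of the terms of degree at most one in $h$.

\subsection{Proof of Proposition \ref{stable}}\label{Pstable}
Put $R_i=\int_{\A_i}\norm{Z-A_i}^2\dd\mu$, $R=\sum_iR_i$ and $T'=\int Z\,\dd\mu$. By \eqref{gap},
\[\kappa R\leq\mu(\A)-\ip Q{T'}\leq\ip Q{T-T'}\leq\sqrt{2r}\,\epsilon\,.\]
Let $Y_i=\Pi_i\int_{\A_i}Z\,\dd\mu-\lambda_iA_i$. By \eqref{tangent}, $\norm{\Phi Y}\leq\epsilon+CR$. Since $\norm K\leq1/2$, we get $\norm Y\leq\sqrt2\,(\epsilon+CR)$. It remains to observe that $\ip{Y_i}{A_i}=\mu(\A_i)-\lambda_i-R_i/2$.\hfill$\square$

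\subsection{Proof of Proposition \ref{sensing}}\label{Psensing}
Let $\Omega$ be the set of unit tensors $H$ such that $\norm{T+uH}_*\leq\norm T_*$ for some $u>0$. Let $G\in\Hs$ be a standard Gaussian tensor, and put $\omega=\E\sup_{H\in\Omega}\ip GH$. By Gordon's theorem, in the form of \cite[Corollary 3.3]{CRPW12}, the conclusion holds as soon as $N\geq4\omega^2+4$. We show that $\omega\leq C\sqrt{rn}$, in the way that \cite{CRPW12} treats low rank matrices.

Write $G=G'+G''$, where $G'$ is the projection of $G$ onto $\T_1+\dotsb+\T_r$. By \eqref{tangent},
\[\abs{\ip{G''}Z}\leq C\norm{G''}_\infty\min_i\norm{Z-A_i}^2\qquad(Z\in\A).\]
Put $\beta=C\norm{G''}_\infty/\kappa$ and $Q'=Q+G''/\beta$. By \eqref{gap} we have $\norm{Q'}_\infty\leq1$, and $\ip{Q'}T=\norm T_*$. Hence $\ip{Q'}H\leq0$ for every $H\in\Omega$, and
\[\ip GH\leq\ip{G-\beta Q'}H=\ip{G'-\beta Q}H\leq\norm{G'}+\beta\sqrt{2r}\,.\]
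We have $\E\norm{G'}\leq\sqrt{drn}$, and the net argument of Step 5 in \ref{Pcorr} gives $\E\norm{G''}_\infty\leq C\sqrt n$. The bound on $\omega$ follows.\hfill$\square$

\end{document}
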